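\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}
\DeclareMathOperator{\osc}{osc}

\title[Classifying spaces of functions on separable compact lines]{Classifying spaces of functions\\ on separable compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46E15, 03E15, 03E35, 54F05}

\begin{document}

\begin{abstract}
We give, in \textsf{ZFC}, a complete isomorphic classification of the Banach spaces $C(K)$ for all separable compact lines $K$ whose set of split points is Borel and is not a finite Boolean combination of $F_\sigma$ sets. There are two invariants: a degree, which can be read off from the Wadge hierarchy, and an ordinal index. Exactly $\omega_1$ isomorphism types occur.

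The degree is an isomorphic invariant for arbitrary separable compact lines. We also show that the number of isomorphism types of $C(K)$, for separable compact lines of weight $\omega_1$, can consistently be any of $1,2,3,\dots,\omega_1,2^{\omega_1}$, even under Martin's Axiom.
\end{abstract}

\maketitle

\section{Introduction}

For metrizable compacta $K$, the Banach spaces $C(K)$ are completely classified. All uncountable $K$ give the same space, by Miljutin's theorem \cite{Mi66}. Infinite countable $K$ are classified, by Bessaga and Pe\l czy\'nski \cite{BP60}, by the least ordinal of the form $\omega^\alpha$ at which the Cantor--Bendixson derivatives vanish. Few results of this kind are known for nonmetrizable compacta, the main one being the classification for intervals of ordinals \cite{Ki75}.

A natural next class is that of separable compact linearly ordered spaces, or separable compact lines. By Ostaszewski's theorem \cite{Os74} they are the lexicographically ordered spaces
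\[F_A=(F\times\{0\})\cup(A\times\{1\}),\]
where $F$ is a closed subset of $I=[0,1]$ and $A\sub F$ is the set of split points. The isomorphism problem for $C(F_A)$ was studied by Marciszewski \cite{Ma08}. Michalak \cite{Mi19} proved that a linear surjection of $C(F_A)$ onto $C(E_B)$ bounds the Borel class of $B$ in terms of that of $A$. Korpalski, Koszmider and Marciszewski \cite{KKM26} showed that in weight $\omega_1$ there are $2^{\omega_1}$ isomorphism types if $2^\omega<2^{\omega_1}$, and a single one under Baumgartner's Axiom. Kucharski \cite{Ku26} constructed a separable compact line $K$ for which $C(K)$ is not isomorphic to its square.

These results leave open how to tell, from two given lines, whether their function spaces are isomorphic. We answer this for all Borel sets of split points outside a bottom layer of the Borel hierarchy. The answer uses two invariants.

\begin{definition}
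For separable compact lines $K$ and $L$, write $K\preceq L$ if $K$ is the union of a metrizable subspace and countably many closed subspaces, each of which admits a continuous strictly monotone map into $L$. Write $K\equiv L$, and say that $K$ and $L$ have the same \emph{degree}, if $K\preceq L\preceq K$.

Let $K$ be nonmetrizable. For a closed set $F\sub K$, let $\partial F$ be the set of all $x\in F$ such that $K\preceq U$ for every closed neighborhood $U$ of $x$ in $F$. Iterate $\partial$, taking intersections at limit stages. The \emph{index} $\iota(K)$ is the least ordinal $\omega^\alpha$, $\alpha\ge1$, with $\partial^{\omega^\alpha}K=\emptyset$, and $\iota(K)=\infty$ if there is none.
\end{definition}

Call a Borel set \emph{deep} if it is not a finite Boolean combination of $F_\sigma$ sets. Every Borel set outside $\mathbf\Delta^0_3$ is deep. A line $F_A$ is called Borel, or deep, if $A$ is such. Our main result is the following.

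\begin{theorem}\label{thm:main}
Let $K$ be a deep Borel line and let $L$ be any separable compact line. The following are equivalent:
\begin{enumerate}[(i)]
\item $C(K)$ and $C(L)$ are isomorphic;
\item each of them is isomorphic to a complemented subspace of the other;
\item $K\equiv L$ and $\iota(K)=\iota(L)$.
\end{enumerate}
Moreover, $C(K)$ is isomorphic to the $c_0$-sum of countably many copies of itself.
\end{theorem}

As in the classical theorems, all lines of a given degree and of infinite index give one space, and the others are sorted by an ordinal $\omega^\alpha$. For deep lines the order of the split points turns out to be irrelevant, and only their descriptive complexity matters. We state this for subsets of the Cantor set $\bC\sub I$, which is no loss of generality (see Section \ref{sec:prelim}).

\begin{theorem}\label{thm:wadge}
Let $A,B\sub\bC$ be deep Borel sets.
\begin{enumerate}[(a)]
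\item $\bC_A\preceq\bC_B$ if and only if $A$ is covered by closed sets $F_n\sub\bC$ for which there are continuous maps $f_n:F_n\to\bC$ with $A\cap F_n=f_n^{-1}(B)$.
\item If $A$ and $B$ are Wadge equivalent, then $C(\bC_A)$ and $C(\bC_B)$ are isomorphic.
\item There are exactly $\omega_1$ isomorphism types of $C(K)$ for deep Borel lines $K$.
\end{enumerate}
\end{theorem}

For example, for each $\xi\ge3$ all sets in $\mathbf\Sigma^0_\xi\sm\mathbf\Pi^0_\xi$ give the same Banach space. We do not classify the Borel lines that are not deep, among them the double arrow itself. They behave differently: Theorem \ref{thm:wadge}(b) fails already for $G_\delta$ sets (Section \ref{sec:remarks}).

The degree is an invariant without any definability assumption.

\begin{theorem}\label{thm:degree}
Let $K,L$ be separable compact lines. If $C(K)$ is isomorphic to a complemented subspace of $C(L)$, then $K\preceq L$.
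\end{theorem}

In particular, the relation $\preceq$ does not change if we allow arbitrary topological embeddings in its definition.

Our classification also applies in the models of Abraham, Rubin and Shelah \cite{ARS85}. This shows that the two answers to the counting problem found in \cite{KKM26} are the extremes of a larger range.

\begin{theorem}\label{thm:count}
Let $\kappa$ be a positive integer, $\omega_1$, or $2^{\omega_1}$. It is consistent with $\mathsf{ZFC}+\MA$ that there are exactly $\kappa$ isomorphism types of $C(K)$ for separable compact lines $K$ of weight $\omega_1$.
\end{theorem}

Section \ref{sec:prelim} collects notation and elementary facts. In Section \ref{sec:operators} we analyze operators and prove Theorem \ref{thm:degree}. In Section \ref{sec:averaging} we construct averaging operators. These two tools give, in Section \ref{sec:tame}, a classification theorem for a class of lines that we call tame. Section \ref{sec:borel} shows that deep Borel lines are tame and contains the proofs of Theorems \ref{thm:main} and \ref{thm:wadge}. Theorem \ref{thm:count} is proved in Section \ref{sec:MA}. Section \ref{sec:remarks} contains examples and questions.

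\section{Preliminaries}\label{sec:prelim}

\subsection{Separable compact lines}
From now on, a \emph{line} is a separable compact line, and an \emph{embedding} of lines is a continuous strictly monotone map. Lines are first countable, hereditarily separable and hereditarily Lindel\"of, and their closed subspaces are lines \cite[Proposition 4.4]{KKM26}. A \emph{jump} is a pair of consecutive points, and $J(K)$ is the set of points of $K$ that belong to a jump. Intervals are always nonempty. In a zero-dimensional line, any two points are separated by a jump, and every open set is a disjoint union of countably many clopen intervals.

A line without isolated points is order isomorphic to some $I_B$ with $B\sub(0,1)$, and to some $\bC_B$ if it is zero-dimensional \cite[Propositions 4.6 and 4.7]{KKM26}. Replacing isolated points by Cantor sets, we see that every zero-dimensional line is order isomorphic to some $F_A$ with $F\sub\bC$. If $P\sub F_A$ is closed and $E$ is its projection to $F$, then $E_{A\cap E}\sm P$ is countable.

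Part (b) of the next lemma is essentially due to van Douwen \cite{vD84}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item A subspace $M$ of a line $K$ is metrizable if and only if $M\cap J(K)$ is countable.
\item If $e:F_A\to E_B$ is an embedding, then there are a countable set $N\sub F$ and a strictly monotone topological embedding $h:F\sm N\to E$ with $h^{-1}(B)=A\sm N$. The range of $h$ differs from the projection of $e(F_A)$ by a countable set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $M$ is separable, it is metrizable exactly when it has a countable base. Each point of $M\cap J(K)$ is the least or the greatest point of some member of any base of $M$. Conversely, a base is given by intervals whose endpoints lie in a countable dense set or in $M\cap J(K)$.

(b) The first coordinate of $e$ is a continuous monotone real function. Hence it takes the same value at $(a,0)$ and $(a,1)$ for all but countably many $a\in A$, and off a countable set it induces a strictly monotone map $h$, which we may assume to be continuous with continuous inverse. If $a\in A\sm N$, then two distinct points lie over $h(a)$, so $h(a)\in B$. All but countably many $t\in F\sm A$ are two-sided limit points of $F$. For them $e(t,0)\notin J(E_B)$, so $h(t)\notin B$.
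\end{proof}

We say that a countable family of closed sets \emph{almost covers} $K$ if the complement of its union is metrizable. By (a), a countable union of metrizable subspaces of a line is metrizable. Therefore $\preceq$ is transitive, and $K\preceq L$ whenever $K$ is almost covered by closed sets $P$ with $P\preceq L$. By (b), being Borel or deep does not depend on the representation $F_A$, and if $K\preceq L$ and $L$ is Borel, then $K$ is Borel.

A \emph{filtration} of $K$ of length $\gamma<\omega_1$ is a decreasing sequence $(K_\beta)_{\beta\le\gamma}$ of closed sets with $K_0=K$, $K_\gamma=\emptyset$, and $K_\beta=\bigcap_{\xi<\beta}K_\xi$ for limit $\beta$. Its \emph{strata} are the sets $K_\beta\sm K_{\beta+1}$.

\subsection{Banach spaces of continuous functions}
We write $X\simeq Y$ for isomorphism, and $X|Y$ if $X$ is isomorphic to a complemented subspace of $Y$. The $c_0$-sum of countably many copies of $X$ is denoted by $c_0(X)$. If $F$ is a nonempty closed subset of a line $K$, there is a linear extension operator $C(F)\to C(K)$ of norm one \cite{HL74}, \cite[Lemma 4.3]{Ma08}. In particular,
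\begin{equation}\label{eq:split}
C(K)\simeq C(F)\oplus C_0(K\sm F).
\end{equation}

For a nonmetrizable line $K$, let $\ker K$ be the set of points that have no metrizable neighborhood.

\begin{lemma}\label{lem:kernel}
The line $\ker K$ is zero-dimensional and has no isolated points. Moreover, $\ker K\equiv K$, $\iota(\ker K)=\iota(K)$ and $C(\ker K)\simeq C(K)$.
\end{lemma}

\begin{proof}
The open set $K\sm\ker K$ is metrizable by the Lindel\"of property. So $U\equiv U\cap\ker K$ for every closed $U\sub K$. This gives $\ker K\equiv K$ and $\partial(\ker K)=\partial K$, and shows that $\ker K$ has no isolated points. A nondegenerate connected subset of $K$ is an interval homeomorphic to a real interval, so it is not contained in $\ker K$. Finally, $C_0(K\sm\ker K)$ is zero or isomorphic to $C(M)$ for a metrizable compactum $M$, and $C(\ker K)\oplus C(M)\simeq C(\ker K)$ \cite[Corollary 5.2 and Lemma 5.4]{KKM26}. Now use \eqref{eq:split}.
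\end{proof}

\section{Operators between spaces of functions on lines}\label{sec:operators}

In this section $K$ and $L$ are zero-dimensional lines without isolated points. We recover maps between $K$ and $L$ from the atoms of the measures that represent an operator. This is a classical strategy; see \cite{Pl15} for general compacta. For lines, the atoms lie on countably many monotone graphs.

\begin{lemma}\label{lem:atoms}
Let $T:C(K)\to C(L)$ be a bounded operator and put $\mu_y=T^*\delta_y$. There are a countable set $N\sub K$, closed sets $E_n\sub L$ and continuous monotone maps $\phi_n:E_n\to K$ such that, for every $x\in J(K)\sm N$, the set $\{y:\mu_y(\{x\})\ne0\}$ is countable and is contained in $J(L)\cap\bigcup_n\phi_n^{-1}(x)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat points $x$ that have an immediate predecessor $x^-$. Let $\Omega$ be the set of pairs $(x,y)$ with such $x$ and with $\mu_y(\{x\})\neq0$. A measure has countably many atoms, so we may ignore the two extreme points $y$ of $L$. For $z\in K$ with an immediate predecessor, put $f_z=T1_{[z,\to)}$. Fix countable dense subsets of $K$ and $L$.

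Given $(x,y)\in\Omega$, choose a rational $\eps>0$ with $|\mu_y(\{x\})|>12\eps$. Choose $r<x^-$ and $r'>x$ in the dense set with $|\mu_y|([r,r']\sm\{x^-,x\})<\eps$. Choose rationals $a,b,c$ within $\eps$ of $\mu_y[x^-,\to)$, $\mu_y[x,\to)$ and $\mu_y(x,\to)$, respectively. Then $|b-c|>10\eps$, and for $z\in[r,r']$ with an immediate predecessor we have
\begin{equation}\label{eq:ac}
|f_z(y)-a|<2\eps\ \text{ if } z<x,\qquad |f_z(y)-c|<2\eps\ \text{ if } z>x.
\end{equation}
Finally, choose a neighborhood $V$ of $y$ on which $|f_x-b|<2\eps$. We take it of the form $(q,q')$ if $y\notin J(L)$, of the form $[y,q')$ if $y$ has an immediate predecessor, and of the form $(q,y]$ if $y$ has an immediate successor, with $q,q'$ in the dense set.

Divide $\Omega$ into countably many classes according to the form of $V$ and the parameters $\eps,r,r',a,b,c,q,q'$. If only one $x$ occurs in a class, put it into $N$. Consider any other class $\Omega'$, and let $(x,y),(x',y')\in\Omega'$ with $x<x'$. Let $V,V'$ be the corresponding neighborhoods. By \eqref{eq:ac}, $|f_{x'}(y)-c|<2\eps$, and hence $y\notin V'$. This excludes the first form, so the second coordinates of $\Omega'$ lie in $J(L)$.

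Suppose that the neighborhoods have the second form; the third is symmetric. Then $y\notin V'$ means that $y<y'$. Thus, within $\Omega'$,
\begin{equation}\label{eq:mono}
x<x'\ \text{ implies }\ y<y'.
\end{equation}
Moreover $y'\in V$, so $f_x(y')$ is within $2\eps$ of $b$. By \eqref{eq:ac} it is also within $2\eps$ of $a$. Hence $|a-b|<4\eps$, and for all $(x,y)\in\Omega'$ and all $z$ as above we get
\[|f_z(y)-b|<6\eps\ \text{ if } z\le x,\qquad |f_z(y)-c|<2\eps\ \text{ if } z>x.\]

Suppose that $(x_1,y)$ and $(x_2,y)$ lie in the closure of $\Omega'$ and $x_1<x_2$. Take $z\in(x_1,x_2]$ with an immediate predecessor. By continuity, $|f_z(y)-c|\le2\eps$ and $|f_z(y)-b|\le6\eps$, which contradicts $|b-c|>10\eps$. So the closure of $\Omega'$ is the graph of a function $y\mapsto x$ defined on a closed set. This function is continuous by compactness and monotone by \eqref{eq:mono}.

If a point $x$ is paired in $\Omega'$ with $y_1<y_2$, it determines the open set $[y_1,y_2)$. By \eqref{eq:mono} these sets are disjoint for distinct $x$, so there are only countably many such $x$. We add them to $N$.
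\end{proof}

Now let $T:C(K)\to C(L)$ and $S:C(L)\to C(K)$ be bounded operators with $ST=\mathrm{id}$. Put $\mu_y=T^*\delta_y$ and $\nu_x=S^*\delta_x$. For $x\in K$ define a measure $\pi_x$ on $L\times K$ and a measure $\lambda_x$ on $L$ by
\[\int h\,d\pi_x=\int_L\int_K h(y,z)\,d\mu_y(z)\,d\nu_x(y),\qquad d\lambda_x(y)=\mu_y(\{x\})\,d\nu_x(y).\]
We have $\|\pi_x\|\le\|S\|\|T\|$ and $\pi_x(g\otimes f)=S(g\cdot Tf)(x)$, so $x\mapsto\pi_x$ is weak$^*$ continuous. Let $f$ run through a bounded sequence converging pointwise to $1_{\{x\}}$. We see that $\lambda_x$ is the restriction of $\pi_x$ to $L\times\{x\}$, and that $\lambda_x(L)=1$.

\begin{lemma}\label{lem:graphs}
There are closed sets $P_k\sub K$ and embeddings $h_k:P_k\to L$ such that, for all but countably many $x\in J(K)$, the measure $\lambda_x$ is carried by $\{h_k(x):x\in P_k\}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:atoms} to $T$, obtaining $N$ and the maps $\phi_n$, and to $S$, obtaining $N'\sub L$ and maps $\psi_m$. Let $x\in J(K)\sm N$ be a point that is not an atom of any $\mu_y$ with $y\in N'$. Then $\lambda_x$ is purely atomic. Each of its atoms $y$ lies in $J(L)\sm N'$ and satisfies $\mu_y(\{x\})\ne0\ne\nu_x(\{y\})$. Hence $x=\phi_n(y)$ and $y=\psi_m(x)$ for some $n,m$. The set of all $x$ for which $\phi_n(\psi_m(x))$ is defined and equal to $x$ is closed, and $\psi_m$ is an embedding on it.
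\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
We may assume that $K$, and hence $L$, is nonmetrizable. By Lemma \ref{lem:kernel} we may replace both lines by their kernels. Since $\lambda_x\ne0$ for every $x$, the sets $P_k$ of Lemma \ref{lem:graphs} almost cover $K$.
\end{proof}

The following refinement plays the role of the Szlenk index in the classical theory.

\begin{theorem}\label{thm:filtration}
Suppose that $\|S\|\|T\|\le n$, and let $(L_\beta)_{\beta\le\gamma}$ be a filtration of $L$. Then $K$ has a filtration of length $\gamma\cdot n$ with the following property: for every compact subset $P$ of one of its strata there is a compact subset $Q$ of a stratum of $(L_\beta)$ with $P\preceq Q$.
\end{theorem}

\begin{proof}
For a closed set $E\sub L$ put
\[u_E(x)=\|\pi_x\|-|\lambda_x|(E)=|\pi_x|\big((L\times K)\sm(E\times\{x\})\big).\]
This function is lower semicontinuous. Indeed, $u_E(x)$ is the supremum of $\int h\,d\pi_x$ over continuous $h$ with $|h|\le1$ whose support misses $E\times\{x\}$, and such a support also misses $E\times\{x'\}$ for $x'$ close to $x$.

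The sets $W_i=\{x:\|\pi_x\|\le n-i\}$ are therefore closed. Since $\|\lambda_x\|\ge1$, we have $W_0=K$ and $W_n=\emptyset$. For $i<n$ and $\beta\le\gamma$ put
\[K_{\gamma\cdot i+\beta}=\{x\in W_i:u_{L_\beta}(x)\le n-i-1\}.\]
This set is $W_i$ for $\beta=0$ and $W_{i+1}$ for $\beta=\gamma$, so the definition is consistent. Countable additivity gives continuity at limit ordinals. Thus we have a filtration.

Let $P\sub K_{\gamma\cdot i+\beta}\sm K_{\gamma\cdot i+\beta+1}$ be compact and put $\theta=n-i-1$. On $P$ we have $u_{L_\beta}\le\theta<u_{L_{\beta+1}}$. By regularity of the measures, the open sets $\{u_V>\theta\}$, where $V\supseteq L_{\beta+1}$ is clopen, form a directed cover of $P$. So $u_V>\theta$ on $P$ for a single $V$. Put $Q=L_\beta\sm V$. For $x\in P$ we get $|\lambda_x|(L_\beta)>|\lambda_x|(V)$, and hence $|\lambda_x|(Q)>0$. By Lemma \ref{lem:graphs}, the closed sets $P\cap h_k^{-1}(Q)$ almost cover $P$. Hence $P\preceq Q$.
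\end{proof}

\section{Averaging operators}\label{sec:averaging}

All lines in this section are zero-dimensional. Write $G\lhd H$ if there are a closed set $R\sub H$, a continuous map $\phi:R\to G$, and a weak$^*$ continuous map $x\mapsto\nu_x$ from $G$ to the probability measures on $R$, such that $\nu_x(\phi^{-1}(x))=1$ for all $x$. In other words, $\phi$ has a regular averaging operator \cite{Pe68}. Together with an extension operator $C(R)\to C(H)$, this gives operators $T:C(G)\to C(H)$ and $S:C(H)\to C(G)$ of norm one with $ST=\mathrm{id}$.

\begin{definition}
Let $Z$ be a nonempty line without isolated points. A line $P$ is \emph{$Z$-small} if every line that contains a nonempty closed subspace of $P$ as a closed suborder with countable complement embeds into every nonempty open subset of $Z$. We write $F\ll Z$ if $F$ is almost covered by $Z$-small closed sets.
\end{definition}

If $F\ll Z$, then $F\ll U$ and $F\preceq U$ for every nonempty clopen $U\sub Z$.

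The next proposition is our substitute for Miljutin's theorem. As there, the map $\phi$ is obtained by repeated doubling. We copy the sets of an almost cover of $F$ one at a time, and each time we duplicate what is left. The points that are never copied are spread over so many disjoint intervals that the jumps of $L$ lying over them do no harm.

\begin{proposition}\label{prop:doubling}
Let $F\sub K$ and $Z\sub L$ be closed, with $F\ll Z$. Suppose that $G\lhd H$ whenever $G$ is a clopen interval of $K$ disjoint from $F$ and $H$ is a clopen interval of $L$ meeting $Z$. Then $K\lhd L$.
\end{proposition}

\begin{proof}
Let $F_0,F_1,\dots$ be $Z$-small closed subsets of $F$ such that $M=F\sm\bigcup_nF_n$ is metrizable. Since $M$ is second countable and $K\sm F$ is Lindel\"of, there are clopen sets $U_0,U_1,\dots\sub K$ that separate each point of $M$ from each other point of $M\cup(K\sm F)$.

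\emph{The construction.} We define a tree of finite sequences $s$ of integers, clopen intervals $G_s\sub K$, and, for $\sigma\in2^{|s|}$, clopen intervals $H_{s,\sigma}\sub L$ meeting $Z$. Start with $G_\emptyset=K$ and $H_{\emptyset,\emptyset}=L$. If $G_s\cap F=\emptyset$, call $s$ \emph{terminal}. It has no successors, and we fix witnesses for $G_s\lhd H_{s,\sigma}$.

Otherwise let $n=|s|$ and $P_s=G_s\cap F_n$. Partition $G_s\sm P_s$ into countably many clopen intervals $G_{sj}$, each contained in $U_n$ or disjoint from it. Replace each $G_{sj}$ in $G_s$ by four points. The resulting line is finite or is a countable enlargement of $P_s$. So for each $\sigma\in 2^n$ it has an embedding $e=e_{s,\sigma}$ into $Z\cap H_{s,\sigma}$. For each $j$, choose disjoint clopen intervals $H_{sj,\sigma0}$ and $H_{sj,\sigma1}$ around the images of the two middle points, lying strictly between the images of the two outer points.

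Let the indices $j_k$ be distinct, and let $x_k\in G_{sj_k}$ and $y_k\in H_{sj_k,\sigma0}\cup H_{sj_k,\sigma1}$. Passing to monotone subsequences, we see that
\begin{equation}\label{eq:glue}
\parbox{0.82\textwidth}{$(x_k)$ converges if and only if $(y_k)$ converges, and then the limits are $x$ and $e(x)$ for some $x\in P_s$.}
\end{equation}

Suppose that for each $j$ and each $i<2$ we are given a closed set $R^{ji}\sub H_{sj,\sigma i}$, a continuous map $\phi^{ji}:R^{ji}\to G_{sj}$, and a weak$^*$ continuous family $(\nu^{ji}_x)_{x\in G_{sj}}$ of probability measures on $R^{ji}$. We \emph{glue} them as follows. Take the union of $e(P_s)$ and the sets $R^{ji}$, and map it into $G_s$ by $e^{-1}$ and the maps $\phi^{ji}$. Assign $\delta_{e(x)}$ to $x\in P_s$, and $\frac12(\nu^{j0}_x+\nu^{j1}_x)$ to $x\in G_{sj}$. By \eqref{eq:glue}, the union is closed, the map is continuous, and the family of measures is weak$^*$ continuous.

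Fix $n$. At terminal nodes of length at most $n$, take the fixed witnesses. At nonterminal nodes of length $n$, take the whole interval $H_{s,\sigma}$, a constant map into $G_s$, and a constant Dirac measure. Gluing back to the root, we obtain a closed set $R_n\sub L$, a continuous map $\phi_n:R_n\to K$, and a weak$^*$ continuous family $(\nu^n_x)_{x\in K}$. The sets $R_n$ decrease. Put $R=\bigcap_nR_n$.

\emph{Convergence of the maps.} Along an infinite branch, the intersection of the intervals $G_s$ meets $F$, misses every $F_n$, and is split by no $U_n$. So it is a single point. Let $f\in C(K)$ and $\eps>0$. Among pairwise disjoint intervals, only finitely many can carry oscillation of $f$ at least $\eps$. Hence the nodes with $\osc(f,G_s)\ge\eps$ form a finitely branching tree without infinite branches, which is finite. For $m\ge n$ and $y\in R$, the points $\phi_m(y)$ and $\phi_n(y)$ are equal or lie in a common $G_s$ with $|s|=n$. Therefore $f\circ\phi_n$ converges uniformly on $R$ for every $f$. So $\phi_n$ converges on $R$ to a continuous map $\phi$, and $\phi(R\cap H_{s,\sigma})\sub G_s$.

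\emph{Convergence of the measures.} Let $g\in C(L)$ and $\eps>0$. Partition $L$ into $k$ clopen intervals on which $g$ oscillates by less than $\eps$. In any family of pairwise disjoint intervals, fewer than $k$ members then carry oscillation at least $\eps$. Let $m\ge n$. If $x\in G_s$ for a nonterminal $s$ of length $n$, then
\[|\nu^m_x(g)-\nu^n_x(g)|\le2^{-n}\sum_{\sigma\in2^n}\osc(g,H_{s,\sigma})\le\eps+2^{1-n}k\|g\|.\]
For all other $x$ we have $\nu^m_x=\nu^n_x$. So the measures $\nu_x^n$ converge to a weak$^*$ continuous family of probability measures $\nu_x$, and these are carried by $R$.

If $x$ lies in some $P_s$ or in a terminal $G_s$, then $\nu_x(\phi^{-1}(x))=1$ by construction. Otherwise $x$ determines an infinite branch. For each $s$ on this branch, $\nu_x$ is carried by $R\cap\bigcup_\sigma H_{s,\sigma}\sub\phi^{-1}(G_s)$. Hence it is carried by $\phi^{-1}(x)$.
\end{proof}

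\section{Classifying \texorpdfstring{$C(K)$}{C(K)} for tame lines}\label{sec:tame}

Fix a nonmetrizable line $K$, and call a line $F$ \emph{full} if $K\preceq F$. The operation $\partial$, defined by means of full neighborhoods, makes sense in any line and depends only on the degree of $K$. It is monotone, and $\partial^\beta G=G\cap\partial^\beta F$ for clopen $G\sub F$. The sets $\partial^\beta F$ stabilize at a countable ordinal, by the hereditary Lindel\"of property. By compactness, an index other than $\infty$ has the form $\gamma\cdot\omega$, where $\gamma=\omega^\alpha$ and $0\le\alpha<\omega_1$.

\begin{definition}\label{def:tame}
The line $K$ is \emph{tame} if there is a nonempty family $\cZ$ of nonempty zero-dimensional lines without isolated points, which is finite or linearly ordered by $\preceq$, such that:
\begin{enumerate}[(T1)]
\item each $Z\in\cZ$ embeds into every line $L\equiv K$;
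\item every zero-dimensional $F\preceq K$ is almost covered by closed sets, each of which is $Z$-small for some $Z\in\cZ$;
\item if a zero-dimensional $F\preceq K$ is not full, then $F\ll Z$ for some $Z\in\cZ$;
\item if some $Z\in\cZ$ is full, then $\cZ=\{Z\}$.
\end{enumerate}
\end{definition}

Tameness depends only on the degree. If $\cZ=\{Z\}$, then every nonempty clopen subset of $Z$ is full by (T2). So $\partial Z=Z$, and by (T1) every $L\equiv K$ has index $\infty$.

In the next four statements, $K$ is tame and $L\equiv K$. By Lemma \ref{lem:kernel} we may assume, whenever convenient, that both lines are zero-dimensional and have no isolated points.

\begin{lemma}\label{lem:index}
Let $L$ be zero-dimensional.
\begin{enumerate}[(a)]
\item If $\iota(L)<\infty$, then no member of $\cZ$ is full, and $L$ has a filtration of length less than $\iota(L)$ in which every compact subset $Q$ of a stratum satisfies $Q\preceq Z$ for some $Z\in\cZ$.
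\item If $L$ has a filtration of length $\eta$ in which no compact subset of a stratum is full, then $\partial^\eta L=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion follows from (T4) and the remark above. Take $\eta<\iota(L)$ with $\partial^\eta L=\emptyset$. By (T3), each point of $\partial^\beta L\sm\partial^{\beta+1}L$ has a clopen neighborhood in $\partial^\beta L$ lying $\preceq$-below a member of $\cZ$. If $\cZ$ is linearly ordered, the filtration $(\partial^\beta L)_{\beta\le\eta}$ works. If $\cZ=\{Z_1,\dots,Z_k\}$, remove this stratum in $k$ steps, taking out at step $j$ the points that have such a neighborhood below $Z_j$. The resulting length is $k\cdot\eta<\iota(L)$.

(b) By induction, $\partial^\beta L$ is contained in the $\beta$th set of the filtration.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $C(K)|C(L)$, then $\iota(K)\le\iota(L)$.
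\end{proposition}

\begin{proof}
Assume that $\iota(L)<\infty$. Apply Theorem \ref{thm:filtration} to the filtration from Lemma \ref{lem:index}(a). We get a filtration of $K$, still of length less than $\iota(L)$, to which Lemma \ref{lem:index}(b) applies.
\end{proof}

\begin{lemma}\label{lem:induction}
Let $L$ and $G\preceq K$ be zero-dimensional, with $\partial^{\beta+1}G=\emptyset$. Let $H\sub L$ be a clopen set such that $H\cap\partial^\beta L$ is full, and let $y\in L$. Then $G\lhd H^\circ$ for some clopen $H^\circ\sub H\sm\{y\}$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. By compactness and (T3), $G$ splits into finitely many clopen intervals $G_i$ with $G_i\cap\partial^\beta G\ll Z_i$, where $Z_i\in\cZ$. By (T1) we may regard each $Z_i$ as a subset of $H\cap\partial^\beta L$. Choose pairwise disjoint clopen intervals $H_i\sub H\sm\{y\}$ such that $H_i$ meets $Z_i$. It is enough to show that $G_i\lhd H_i$.

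We apply Proposition \ref{prop:doubling} to the sets $G_i\cap\partial^\beta G$ and $Z_i\cap H_i$. Let $G'\sub G_i$ be a clopen interval disjoint from $\partial^\beta G$, and let $H'\sub H_i$ be a clopen interval meeting $Z_i$. By compactness, $\partial^{\beta'+1}G'=\emptyset$ for some $\beta'<\beta$. As $H'$ meets $\partial^{\beta'+1}L$, the set $H'\cap\partial^{\beta'}L$ is full. So $G'\lhd H'$ by the inductive hypothesis.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $\iota(K)\le\iota(L)$, then $c_0(C(K))|C(L)$.
\end{proposition}

\begin{proof}
It is enough to write $c_0(C(K))$ as a $c_0$-sum of spaces $C(G_m)$ and to find pairwise disjoint clopen sets $H_m\sub L$ with $G_m\lhd H_m$. Indeed, the $c_0$-sum of the spaces $C(H_m)$ is $C_0(\bigcup_mH_m)$, which is complemented in $C(L)$ by \eqref{eq:split}.

Suppose that $\iota(L)=\infty$, and let $Z_\infty\ne\emptyset$ be the set at which the derivatives of $L$ stabilize. Every nonempty clopen subset of $Z_\infty$ is full, so it contains copies of all members of $\cZ$. By (T2), $K\ll Z_\infty$. Proposition \ref{prop:doubling} with $F=K$ gives $K\lhd H$ for every clopen interval $H$ meeting $Z_\infty$, and there are infinitely many pairwise disjoint such intervals.

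Now let $\iota(L)=\gamma\cdot\omega$, where $\gamma=\omega^\alpha$. Then $\partial^{\gamma\cdot n}K=\emptyset$ for some $n$. By \eqref{eq:split},
\[C(K)\simeq\bigoplus_{i<n}C_0\big(\partial^{\gamma\cdot i}K\sm\partial^{\gamma\cdot(i+1)}K\big).\]
Partition each of these differences into clopen intervals of $\partial^{\gamma\cdot i}K$. This represents $c_0(C(K))$ as a $c_0$-sum of spaces $C(G_m)$, where $G_m\preceq K$ and $\partial^{\beta_m+1}G_m=\emptyset$ for some $\beta_m<\gamma$.

If there is a point $y\in\partial^\gamma L$, then $H\cap\partial^{\beta_m}L$ is full for every clopen neighborhood $H$ of $y$. Lemma \ref{lem:induction} lets us choose the sets $H_m$ one after another, all missing $y$.

If $\partial^\gamma L=\emptyset$, then $\gamma=1$ by the definition of the index. So $L$ is a finite union of clopen sets that are not full. As no member of $\cZ$ is full, (T3) shows that $\cZ$ is not linearly ordered, and hence it is finite. Splitting the sets $G_m$ further, we may assume that $G_m\ll Z_m$ with $Z_m\in\cZ$. Fix copies in $L$ of the finitely many members of $\cZ$, and choose pairwise disjoint clopen intervals $H_m$ meeting $Z_m$. Then $G_m\lhd H_m$ by Proposition \ref{prop:doubling}.
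\end{proof}

\begin{theorem}\label{thm:tame}
The conclusion of Theorem \ref{thm:main} holds for every tame line $K$ and every line $L$.
\end{theorem}

\begin{proof}
Put $X=C(K)$. By Proposition \ref{prop:sufficient} with $L=K$, we have $X\simeq c_0(X)\oplus W$ for some $W$. Therefore
\[X\simeq c_0(X)\oplus c_0(X)\oplus W\simeq c_0(X)\oplus X\simeq c_0(X).\]
Clearly (i) implies (ii). By Theorem \ref{thm:degree} and Proposition \ref{prop:necessary}, (ii) implies (iii). Under (iii) both lines are tame. So both spaces are isomorphic to their squares, and each is complemented in the other by Proposition \ref{prop:sufficient}. Pe\l czy\'nski's decomposition method gives (i).
\end{proof}

\section{Borel lines}\label{sec:borel}

\subsection{Wadge degrees}
For subsets $X\sub Y$ and $X'\sub Y'$ of zero-dimensional Polish spaces, $X$ is Wadge reducible to $X'$ if $X=f^{-1}(X')$ for a continuous map $f:Y\to Y'$. We consider only Borel sets, and write $\le$ for the order of their Wadge degrees. The empty space lies below everything. The degree of the complement of a set of degree $u$ is denoted by $\check u$, and $u$ is nonselfdual if $u\ne\check u$. We use the following facts.

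\begin{enumerate}[(W1)]
\item For all $u,v$ we have $u\le v$ or $\check v\le u$. The order is well-founded, and there are $\omega_1$ Borel degrees \cite{Wa83}, \cite[Section 21.E]{Ke95}.
\item If $X\sub Y\neq\emptyset$ is selfdual, then $X$ has a strictly smaller degree in some nonempty clopen subset of $Y$ (Steel and Van Wesep; see \cite[Section 4]{CMM20}).
\item If $u$ is nonselfdual, $Y\sub\bC$ is a $G_\delta$ set and $X\sub Y$ has degree at most $u$, then $X=D\cap Y$ for some $D\sub\bC$ of degree at most $u$ (Louveau and Saint-Raymond; see \cite[Section 4]{MV24}).
\item Let $\Gamma$ be a nonselfdual Wadge class in $\bC$. Suppose that $\Gamma$ contains every set that belongs, together with its complement, to the difference class $D_\omega(\mathbf\Sigma^0_2)$. Suppose also that $\bigcup_n(D_n\cap V_n)\in\Gamma$ whenever $D_n\in\Gamma$ and $(V_n)$ is a partition of $\bC$ into $\mathbf\Delta^0_2$ sets. Then $\Gamma$ is closed under intersections with $G_\delta$ sets and unions with $F_\sigma$ sets \cite[Theorem 12.4]{CMM20}.
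\end{enumerate}
The papers \cite{CMM20,MV24} treat all Wadge classes under the Axiom of Determinacy. For Borel classes, Borel determinacy suffices, and (W4) goes back to van Engelen \cite{vE86}.

A set has \emph{depth} at most $n$ if it is a symmetric difference of $n$ sets of type $F_\sigma$. The Borel sets of no finite depth are exactly the deep ones. Depth is monotone in the Wadge order. Passing to the complement, or changing a set on a countable set, raises it by at most one.

Say that $v$ \emph{absorbs} $u$ if $u\le v$ and every subset of $\bC$ that differs from a set of degree at most $u$ by a countable set has degree at most $v$. By (W1),
\begin{equation}\label{eq:depth}
\text{if $u$ has depth at most $n$ and $v$ has depth greater than $n+2$, then $v$ absorbs $u$.}
\end{equation}

For a Borel line $G=F_A$, let $w(G)$ be the least Wadge degree of $A\sm N$ in $F\sm N$, where $N$ ranges over countable sets containing the rationals. The least degree exists because these degrees decrease as $N$ grows. By Lemma \ref{lem:basic}(b), $w(G)\le w(G')$ whenever $G$ embeds into $G'$, with equality if the range has countable complement.

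\subsection{Embedding Borel lines}
The next lemma is proved by a variant of the perfect set game. Order preserving reductions between Borel sets were studied earlier in \cite{LS90}.

\begin{lemma}\label{lem:game}
Let $L$ be a Borel line and let $D\sub\bC$ be a Borel set of degree $d$. Then $\bC_D$ embeds into $L$, or $w(L)\le\check d$.
\end{lemma}

\begin{proof}
Let $L=E_B$, and identify $\bC$ with $2^\omega$. In round $n$, Player I plays two disjoint closed intervals $J_n^0<J_n^1$ with rational endpoints. They must meet $E$, have length at most $2^{-n}$, and lie inside the interval chosen in the previous round. He loses if he cannot move. Player II chooses $x_n\in\{0,1\}$, and with it the interval $J_n^{x_n}$. The chosen intervals shrink to a point $z\in E$. Player I wins if $z\in B\Leftrightarrow x\in D$. This is a Borel game, so it is determined.

A winning strategy for I gives a continuous increasing injection $h:\bC\to E$ with $h^{-1}(B)=D$. Then $(x,i)\mapsto(h(x),i)$ embeds $\bC_D$ into $L$.

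Fix instead a winning strategy for II, and consider positions after complete rounds that are consistent with it. A position is \emph{good} for $z\in E$ if it is the initial one or $z$ lies in the interior of the last chosen interval. It \emph{rejects} $z$ if it is good for $z$ but none of its extensions by one round is. A position rejects at most one point, since otherwise I could offer small intervals around two rejected points. Let $N$ consist of the rationals and the rejected points. For $z\in E\sm N$, pass repeatedly to the first good extension in a fixed enumeration. This produces a play with outcome $z$. The choices $x(z)$ of II depend continuously on $z\in E\sm N$, and $z\in B\Leftrightarrow x(z)\notin D$. Hence $w(L)\le\check d$.
\end{proof}

\begin{corollary}\label{cor:embed}
Let $u,v$ be nonselfdual degrees such that $v$ absorbs $u$. If $G$ and $L$ are Borel lines, $G$ is zero-dimensional, $w(G)\le u$ and $v\le w(L)$, then $G$ embeds into $L$.
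\end{corollary}

\begin{proof}
Write $G=F_A$ with $F\sub\bC$. By (W3) and absorption, $A=D\cap F$ for some $D\sub\bC$ of degree $d\le v$. So $G\sub\bC_D$. The inequality $w(L)\le\check d$ would give $v\le\check v$. Hence $\bC_D$ embeds into $L$.
\end{proof}

Call a nonmetrizable zero-dimensional Borel line $P$ \emph{uniform} if $w(U)=w(P)$ for every nonempty clopen $U\sub P$. Such a line has no isolated points. Call it \emph{prime} if, in addition, every almost cover of $P$ has a member $Q$ with $w(Q)=w(P)$. Similar decompositions of Borel spaces into homogeneous pieces appear in \cite{MV24}.

\begin{lemma}\label{lem:uniform}
If $P$ is uniform, then $w(P)$ is nonselfdual. If moreover $w(P)$ is deep, then it absorbs itself.
\end{lemma}

\begin{proof}
Let $P=F_A$ with $F\sub\bC$, and let $X=A\sm N\sub Y=F\sm N$ have degree $u=w(P)$. By uniformity, $X$ has degree $u$ in every nonempty clopen subset of $Y$. So $u$ is nonselfdual by (W2). By (W3), the subsets of $\bC$ of degree at most $u$ form a nonselfdual Wadge class $\Gamma$.

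Suppose that $\bC$ is covered by closed sets $E_n$, and that a set $D$ agrees on $E_n$ with some $D_n\in\Gamma$. We claim that $D\in\Gamma$. View $Y$ as a closed subset of $\omega^\omega$ and consider the Wadge game for reducing $D$ to $X$. Player II guesses the least $n$ such that the position of I has an extension in $E_n$. She follows a reduction of $D_n$ to the part of $X$ above her own current position, and starts afresh whenever her guess changes. The guess stabilizes at an $n$ for which the play of I lies in $E_n$, so she wins.

The claim gives the second hypothesis of (W4). If $u$ is deep, then $\Gamma$ contains all sets of finite depth, by (W1). If $D$ and its complement are in $D_\omega(\mathbf\Sigma^0_2)$, then the $F_\sigma$ sets used in their two representations cover $\bC$, and on each of them $D$ agrees with a set of finite depth. So $D\in\Gamma$ by the claim. Now (W4) shows that $\Gamma$ is closed under countable changes.
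\end{proof}

\begin{lemma}\label{lem:prime}
Every Borel line $G$ is almost covered by prime closed subspaces.
\end{lemma}

\begin{proof}
We use induction on $w(G)$, and may assume that $G$ is zero-dimensional. Every nonempty closed subspace has a nonempty relatively clopen subset with minimal $w$, and this subset is metrizable or uniform. Removing such subsets one after another exhausts $G$ in countably many steps. So $G$ is almost covered by uniform closed sets. Each of them is either prime or almost covered by closed sets $Q$ with $w(Q)<w(G)$, to which the inductive hypothesis applies.
\end{proof}

Directly from the definitions, for a Borel line $L$ almost covered by closed sets $L_k$ we have:
\begin{equation}\label{eq:prime}
\text{if $P\preceq L$ is prime, then $w(P)\le w(L_k)$ for some $k$.}
\end{equation}

\subsection{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
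By Theorem \ref{thm:tame}, it is enough to show that a deep Borel line $K=F_A$ is tame. Let prime sets $P_k$ almost cover $K$.

The depths of the degrees $w(P_k)$ are not bounded by any integer $n$. Otherwise, make the projections of the sets $P_k$ disjoint, which turns them into $\mathbf\Delta^0_2$ sets. On each of them $A$ agrees, up to a countable set, with a symmetric difference of $n$ sets of type $F_\sigma$. Taking unions of these $F_\sigma$ sets, we would see that $A$ has depth at most $n+1$.

By (W1), the set $\{w(P_k):k\in\omega\}$ has a cofinal subset of one of three kinds: a single degree, a pair $\{u,\check u\}$, or a strictly increasing sequence. Let $\cZ$ contain one $P_k$ for each degree in this subset. In the first two cases these degrees are deep, so they absorb themselves by Lemma \ref{lem:uniform}, and we put $Z^+=Z$ for $Z\in\cZ$. In the third case, by Lemma \ref{lem:uniform} and \eqref{eq:depth}, we can pass to a subsequence in which each degree absorbs the preceding one. We then let $Z^+$ be the term following $Z$. In all cases, Corollary \ref{cor:embed} gives:
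\begin{equation}\label{eq:plus}
\parbox{0.82\textwidth}{a zero-dimensional Borel line $G$ with $w(G)\le w(Z)$ embeds into every Borel line $L$ with $w(L)\ge w(Z^+)$; in particular, $G$ is $Z^+$-small.}
\end{equation}
Thus $\cZ$ is finite or linearly ordered by $\preceq$. We check the four conditions, recalling that every line $\preceq$-below $K$ is Borel.

(T1) If $L\equiv K$, then $w(Z^+)\le w(L)$ by \eqref{eq:prime}. So $Z$ embeds into $L$ by \eqref{eq:plus}.

(T2) Almost cover $F\preceq K$ by prime sets $Q$. By \eqref{eq:prime}, each of them satisfies $w(Q)\le w(Z)$ for some $Z\in\cZ$. So it is $Z^+$-small.

(T3) Let $F\preceq K$ be not full. There is $Z_1\in\cZ$ with $w(Z_1)\not\le w(F)$, for otherwise every $P_k$ would embed into $F$ by \eqref{eq:plus}. By (W1), $w(F)$ lies below the dual of $w(Z_1)$. In the second case, this dual is $w(Z_2)$ for the other member $Z_2$ of $\cZ$. In the third case, it is below $w(Z_2)$ for $Z_2=Z_1^+$. In both cases $F$ is $Z_2^+$-small. In the first case, (T3) follows from (T2).

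(T4) If $Z$ is full, then $w(Z')\le w(Z)$ for all $Z'\in\cZ$, by \eqref{eq:prime}. So we are in the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wadge}]
Let $\cZ$ be the family just constructed for the line $\bC_B$. For $Z\in\cZ$, the degree $w(Z)$ is at most the degree of $B$. By (W3) and absorption,
\begin{equation}\label{eq:exact}
\text{if $E\sub\bC$ is closed and $w(E_X)\le w(Z)$, then $X\sub E$ has degree at most $w(Z^+)$.}
\end{equation}

(a) Suppose that $\bC_A\preceq\bC_B$. The projections of the prime sets in an almost cover of $\bC_A$, together with countably many singletons, cover $A$. By \eqref{eq:prime} and \eqref{eq:exact}, on each of these closed sets $A$ is reducible to $B$.

For the converse, let $F\sub\bC$ be closed, let $f:F\to\bC$ be continuous with $A\cap F=f^{-1}(B)$, and put $E=f(F)$. In the same way, cover $B\cap E$ by closed sets $E_l\sub E$ such that $B\cap E_l$ has degree at most $w(Z_l^+)$ in $E_l$, where $Z_l\in\cZ$. The parts of $\bC_A$ lying over the sets $f^{-1}(E_l)$ almost cover $F_{A\cap F}$, and by \eqref{eq:plus} they embed into $Z_l^{++}$. Hence $F_{A\cap F}\preceq\bC_B$, which proves (a). If $E_{B\cap E}\preceq Z$ for some $Z\in\cZ$, we can take $Z_l=Z$ for all $l$, and we obtain
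\begin{equation}\label{eq:pullback}
F_{A\cap F}\preceq Z^{++}.
\end{equation}

(b) By (a), $\bC_A\equiv\bC_B$. By symmetry and Theorem \ref{thm:main}, it suffices to show that $\iota(\bC_A)\le\iota(\bC_B)$ when the latter is not $\infty$. Let $A=f^{-1}(B)$, and let $p:\bC_B\to\bC$ and $q:\bC_A\to\bC$ be the projections. Take the filtration $(L_\beta)$ of $\bC_B$ from Lemma \ref{lem:index}(a). The sets $K_\beta=(f\circ q)^{-1}(p(L_\beta))$ form a filtration of $\bC_A$ of the same length. Let $P\sub K_\beta\sm K_{\beta+1}$ be compact, and put $F=q(P)$ and $E=f(F)$. The line $E_{B\cap E}$ differs by a countable set from the compact subset $L_\beta\cap p^{-1}(E)$ of $L_\beta\sm L_{\beta+1}$. So $E_{B\cap E}\preceq Z$ for some $Z\in\cZ$. By \eqref{eq:pullback}, $P$ is not full, and Lemma \ref{lem:index}(b) applies.

(c) By \eqref{eq:prime} and \eqref{eq:plus}, the degree of a deep Borel line is determined by the set of Wadge degrees lying below some $w(Z)$, $Z\in\cZ$. By (W1) there are at most $\omega_1$ downward closed sets of Borel Wadge degrees, and there are at most $\omega_1$ values of the index. So there are at most $\omega_1$ isomorphism types. By (a), sets in $\mathbf\Sigma^0_\xi\sm\mathbf\Pi^0_\xi$ give different degrees for different $\xi\ge3$.
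\end{proof}

\section{Counting spaces \texorpdfstring{$C(K)$}{C(K)} under Martin's Axiom}\label{sec:MA}

A linear order is homogeneous if its automorphism group is transitive. Let $\mathcal H$ consist of the order types of homogeneous $\omega_1$-dense sets of reals, together with the empty type. It is ordered by embeddability, and reversal of the order is an involution of $\mathcal H$.

\begin{theorem}[Abraham, Rubin and Shelah \cite{ARS85}]\label{thm:ARS}
For every finite distributive lattice with an involution, it is consistent with $\mathsf{ZFC}+\MA$ that $\mathcal H$ is isomorphic to it.
\end{theorem}

Throughout this section we assume $\MA$, and all sets of split points have size at most $\omega_1$. We use the standard consequence of $\MA$ that every subset of such a set is a relative $F_\sigma$. Write $A\le_\sigma B$ if $A$ is, up to a countable set, a countable union of sets that have increasing injections into $B$. The next lemma and the description of $\mathcal H$ that follows it are essentially contained in \cite{ARS85}.

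\begin{lemma}\label{lem:backforth}
Let $A,B$ be $\omega_1$-dense. If $A\le_\sigma B\cap J$ and $B\le_\sigma A\cap J$ for every open interval $J$, then $A$ and $B$ are order isomorphic.
\end{lemma}

\begin{proof}
The hypothesis gives a countable family $\mathcal G$ of increasing partial injections from $A$ to $B$ with the following property. Every point of $A$ is sent into any given rational interval by some $g\in\mathcal G$, and every point of $B$ by some $g^{-1}$. Consider the finite increasing partial injections contained in $\bigcup\mathcal G$. Enclose the pairs of such a map in an increasing sequence of separated rational boxes, and record a member of $\mathcal G$ for each pair. Maps with the same record are compatible, so this poset is ccc. A filter meeting the $\omega_1$ obvious dense sets gives an isomorphism.
\end{proof}

For uncountable $A$, let $A^m$ be the union of the images of $A$ under all increasing rational affine maps. It is $\le_\sigma$-equivalent to $A$. By Lemma \ref{lem:backforth}, it is isomorphic to all of its open intervals and rays, so it is homogeneous. If $A\le_\sigma B$, the lemma shows that $A^m\cup B^m$ is isomorphic to $B^m$, so $A^m$ embeds into $B^m$. If $A$ is homogeneous and $\omega_1$-dense, then $A\le_\sigma A\cap J$ for all $J$ by the Lindel\"of property, so $A$ is isomorphic to $A^m$. Thus $\mathcal H$ can be identified with the set of $\le_\sigma$-classes $[A]$. Countable sets form the least class, and countable unions correspond to suprema.

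Assume from now on that $\mathcal H$ is a finite distributive lattice and that the involution is trivial. For a line $K=F_A$ put $[K]=[A]$. By Lemma \ref{lem:basic}(b), $K\preceq L$ implies $[K]\le[L]$. For a nonzero join-irreducible $e\in\mathcal H$, take a homogeneous $\omega_1$-dense set $B\sub(0,1)$ of type $e$ and put $Z_e=I_B$.

\begin{lemma}\label{lem:MAembed}
\begin{enumerate}[(a)]
\item Every zero-dimensional line $G$ with $[G]\le e$ is $Z_e$-small.
\item If $e\le[L]$, then $Z_e$ embeds into $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding countably many points does not change the class, and every nonempty open subset of $Z_e$ contains a copy of $Z_e$. So it suffices to embed $G$ into $Z_e$. Write $G=F_A$ with $F\sub(0,1)$ nowhere dense. By Lemma \ref{lem:backforth}, the set $B'=A\cup(B\sm F)$ is isomorphic to $B$. Hence $I_{B'}$ is isomorphic to $Z_e$, and it contains $G$ as a closed subspace.

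(b) Let $L=F_A$. Since $B\le_\sigma A$ and $e$ is irreducible, $A$ has a subset of class $e$. This subset is a relative $F_\sigma$, so $A$ has a relatively closed subset of class $e$. Thus $L$ has a closed subspace of class $e$. Remove from it all points that have a closed neighborhood of smaller class. By irreducibility and the Lindel\"of property, what remains is a nonempty line in which every closed neighborhood has class $e$. It has no isolated points, so it is isomorphic to some $I_{B'}$, where $[B'\cap J]=e$ for every open interval $J\sub I$. By Lemma \ref{lem:backforth}, $B'$ is isomorphic to $B$.
\end{proof}

If $[K]=e_1\vee\dots\vee e_k$ with each $e_i$ irreducible, then the set of split points of $K$ is a countable union of relatively closed sets, each of class at most some $e_i$. By Lemma \ref{lem:MAembed}, it follows that $K\preceq L$ if and only if $[K]\le[L]$. It also follows that a line of irreducible class $e$ is tame, with $\cZ=\{Z_e\}$, and so has index $\infty$.

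\begin{proof}[Proof of Theorem \ref{thm:count}]
For a positive integer $\kappa$, let $\mathcal H$ be a chain with $\kappa$ nonzero elements. All of them are irreducible, so there are exactly $\kappa$ isomorphism types by Theorem \ref{thm:tame}.

For $\kappa=\omega_1$, let $\mathcal H$ be the four-element Boolean algebra with atoms $e,e'$ and the trivial involution. Lines of class $e\vee e'$ are tame, with $\cZ=\{Z_e,Z_{e'}\}$. So there are three degrees and at most $\omega_1$ isomorphism types. It remains to realize $\omega_1$ values of the index.

Let $K_0$ be the ordered sum of $Z_e$ and $Z_{e'}$. It has class $e\vee e'$, and $\partial K_0=\emptyset$. For $0<\alpha<\omega_1$, choose pairwise disjoint countable dense sets $J_\beta$, $\beta<\alpha$, of jumps of $K_0$. Form $K_\alpha$ by inserting a copy of $K_\beta$ into every jump from $J_\beta$. The inserted copies are clopen, and every neighborhood of a point of the base $K_0$ contains copies of all $K_\beta$, $\beta<\alpha$. By induction, $\partial^\alpha K_\alpha$ is exactly the base. Hence $\iota(K_{\omega^\delta})=\omega^{\delta+1}$ for all $\delta<\omega_1$.

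For $\kappa=2^{\omega_1}$, we use the theorem of Abraham and Shelah \cite{AS81} that $\MA$ is consistent with the existence of a $2$-entangled set $A\sub(0,1)$ of size $\omega_1$. Such a set admits no uncountable strictly monotone partial map into itself without fixed points. Split $A$ into $\omega_1$ uncountable pieces. If $X$ and $Y$ are unions of pieces and $X\not\sub Y$, then $I_X\not\preceq I_Y$ by Lemma \ref{lem:basic}(b). So Theorem \ref{thm:degree} gives $2^{\omega_1}$ isomorphism types, and this is the number of all sets of reals of size $\omega_1$.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{Borel lines}
The index cannot be omitted from Theorem \ref{thm:main}. Let $K_0$ be the ordered sum of $\bC_A$ and $\bC_B$, where $A$ is $\mathbf\Sigma^0_3$-complete and $B$ is $\mathbf\Pi^0_3$-complete. By Theorem \ref{thm:wadge}(a), neither summand is $\preceq$-below the other, so $\partial K_0=\emptyset$. The lines $K_\alpha$ constructed as in the last proof then give $\omega_1$ isomorphism types within a single degree.

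For sets of finite depth, the position of countably many points in the order can change the isomorphism type. Let $A$ be $\bC$ without the endpoints of its complementary intervals and without $0$ and $1$. Let $B=\bC\sm Q$, where $Q$ is a countable dense subset of $A$. These $G_\delta$ sets are Wadge equivalent, since an autohomeomorphism of $\bC$ carries one onto the other. No point of $\bC_A$ is a two-sided limit point. By the Baire category theorem, in any almost cover of $\bC_B$ some member projects onto a set with nonempty interior in $\bC$. This member has two-sided limit points, lying over $Q$. Hence $\bC_B\not\preceq\bC_A$, and $C(\bC_A)\not\simeq C(\bC_B)$ by Theorem \ref{thm:degree}.

\begin{question}
What is the isomorphic classification of $C(F_A)$ when $A$ is a finite Boolean combination of $F_\sigma$ sets?
\end{question}

\subsection{Lines of weight \texorpdfstring{$\omega_1$}{omega1}}
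Our models come from finite lattices, and we do not know whether the gap left by Theorem \ref{thm:count} between the integers and $\omega_1$ can be filled.

\begin{question}
Is it consistent that there are exactly $\omega$ isomorphism types of $C(K)$ for separable compact lines $K$ of weight $\omega_1$?
\end{question}

\providecommand{\texorpdfstring}[2]{#1}
\end{document}
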